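\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cR}{\mathcal R}
\newcommand{\Ran}{\R_{\mathrm{an}}}
\newcommand{\Rexp}{\R_{\mathrm{an},\exp}}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\hpol}{h_{\mathrm{pol}}}
\newcommand{\eps}{\varepsilon}
\title{Polynomial Orbit Complexity of Analytic Integrable Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
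\begin{abstract}
We prove that a real-analytic flow which is integrable by meromorphic,
or more generally subanalytic, data has finite polynomial entropy on
every compact invariant set. This strengthens the recent solutions of
the analytic entropy conjecture. For Liouville integrable systems with
$n$ degrees of freedom and complete commuting flows, the largest
possible polynomial entropy is $2n^2+O(n)$. Without completeness there
is no bound in terms of $n$. The topological entropy still vanishes
when the integrals are only o-minimal.
\end{abstract}

\section{Introduction}\label{sec:intro}
Let $X$ be a real-analytic vector field, with local flow $\varphi_t$,
on a real-analytic manifold $N$ of dimension $d$. Distances refer to a
fixed closed analytic embedding $N\subset\R^{d'}$ \cite{Grauert}. For
compact $K\subset N$, let $s_K(T,\eps)$ be the largest number of orbit
segments $[0,T]\to K$ any two of which are more than $\eps$ apart at
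some time. If $K$ is invariant, its topological entropy and its
polynomial entropy \cite{Marco} are
\[
 \htop(K)=\lim_{\eps\to0}\limsup_{T\to\infty}\frac{\log s_K(T,\eps)}{T},
 \qquad
 \hpol(K)=\lim_{\eps\to0}\limsup_{T\to\infty}\frac{\log s_K(T,\eps)}{\log T}.
\]
We write $\Ran$ for the o-minimal structure of globally subanalytic sets.

\begin{definition}[Tame integrability]\label{def:int}
Let $\cR$ be an o-minimal expansion of $\Ran$, and let $p+q=d$. The
field $X$ is \emph{$\cR$-integrable of type $(p,q)$} if some dense open
set $N_0\subset N$, invariant under $\varphi_t$, carries $C^2$ vector
fields $X_1=X,X_2,\ldots,X_p$ and a $C^2$ submersion $f:N_0\to\R^q$
such that
\begin{enumerate}[label=(A\arabic*)]
\item the $X_i$ are pointwise independent, $[X_i,X_j]=0$, and $X_if=0$;
\item the restrictions of $f$ and the $X_i$ to $\Omega\cap N_0$ are
definable in $\cR$ for every relatively compact subanalytic
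$\Omega\subset N$.
\end{enumerate}
For $\cR=\Ran$ we say \emph{subanalytically integrable}. The system is
\emph{complete} if every $X_i$ is a complete field on $N_0$.
\end{definition}

This is integrability in the sense of Bogoyavlenskij \cite{Bog}, with
singular data allowed. Liouville integrals $F_1=H,\ldots,F_n$ give type
$(n,n)$, with $X_i=X_{F_i}$ and $f=(F_i)$. Noncommutative integrability
\cite{Nek}, in which $p$ of $2n-p$ integrals commute with all the
others, gives type $(p,2n-p)$. Generically independent analytic or
meromorphic data always qualify, by Lemma~\ref{lem:mero}.

\begin{theorem}[Polynomial orbit complexity]\label{thm:main}
Let $X$ be subanalytically integrable of type $(p,q)$, and let
$K\subset N$ be compact. There are an integer $r$ and a constant $C$
such that
\begin{equation}\label{eq:main}
 s_K(T,\eps)\leq C\left(\frac{(1+T)^{r+1}}{\eps}\right)^{d}
 \qquad(T\geq0,\ 0<\eps\leq1).
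\end{equation}
If the system is complete, one may take $r=p$. In particular, every
compact invariant set has finite polynomial entropy and zero
topological entropy.
\end{theorem}

\begin{corollary}\label{cor:ham}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Let $S$ be the unit cotangent bundle of a closed analytic
Riemannian $n$-manifold. If the geodesic flow has analytic Liouville
integrals near $S$, independent on a dense subset of $S$, then
$\hpol(S)\leq(n+1)(2n-1)$.
\item Let $K$ be a compact component of an energy level, regular or
not, of an analytic Hamiltonian with $n$ degrees of freedom. If there
are analytic Liouville integrals near $K$, independent on a dense set,
then $\hpol(K)\leq2n(n+1)$.
\end{enumerate}
\end{corollary}

Chen and Jiang \cite{CJ} proved $\htop=0$ in case (i), settling a
conjecture of Paternain and of Bolsinov and Taimanov. Liu, Liu and Zhang
\cite{LLZ} proved $\htop=0$ in case (ii) for regular levels, by a study
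of Lyapunov exponents. These theorems say that $s_K(T,\eps)=e^{o(T)}$.
Theorem~\ref{thm:main} replaces this by a power of $T$. It also removes
the compactness of the level, the Hamiltonian structure, and the
regularity of the integrals along the singular set. For example, a
horseshoe excludes real-meromorphic integrability on each of its
neighborhoods, in every dimension.

Polynomial entropy has been computed for action--angle systems and
Morse Hamiltonians on surfaces by Marco \cite{Marco}, and for a class of
Bott systems with two degrees of freedom by Labrousse and Marco
\cite{LM}. In these cases it never exceeds the dimension, which suggests
the bound $2n$ in general. That bound is false, and the quadratic
exponent in \eqref{eq:main} has the correct leading term.

\begin{theorem}[Sharpness]\label{thm:sharp}
Consider analytic Hamiltonian systems with analytic Liouville integrals.
\begin{enumerate}[label=(\roman*)]
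\item For every $n\geq4$ there is a complete one with $n$ degrees of
freedom and a compact invariant set $K$ such that
$\hpol(K)\geq(n-2)(2n-7)$. Hence the supremum of $\hpol(K)$ over
complete systems lies between $2n^2-11n+14$ and $2n^2+2n$.
\item For every $l$ there is one with four degrees of freedom and a
compact invariant set $K$ such that $\hpol(K)\geq l$.
\end{enumerate}
\end{theorem}

The energy levels of these examples are not compact. We do not
determine the best exponents in the two subclasses of
Corollary~\ref{cor:ham}.

Bolsinov and Taimanov \cite{BT} constructed an analytic geodesic flow
with smooth integrals and positive entropy. One of their integrals is a
flat function multiplied by the sine of a logarithm. The next theorem
shows that flatness alone cannot produce such an example.

\begin{theorem}[Zero entropy for o-minimal integrals]\label{thm:omin}
If $X$ is $\cR$-integrable for some o-minimal expansion $\cR$ of $\Ran$,
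then $\htop(K)=0$ for every compact invariant set $K$.
\end{theorem}

Finally, Chen and Jiang bound the number of geodesics of length at most
$T$ between generic endpoints by $C(1+T)^n$. Their bound extends to our
setting, with the dimension of the invariant tori in place of $n$.

\begin{theorem}[Geodesic counting]\label{thm:count}
Let $M$ be a closed analytic Riemannian manifold whose geodesic flow on
$S$ is subanalytically integrable of type $(p,q)$. There are $C$ and $r$
such that any two points are joined by at most $C(1+T)^r$ geodesic
segments of length at most $T$ with nonconjugate endpoints. If the
system is complete, one may take $r=p$.
\end{theorem}

\section{Proof strategy through two models}\label{sec:outline}

\subsection{A linear flow and the upper bound}
Consider $(\theta,b)\mapsto(\theta+tb,b)$ on $\T^p\times[0,1]^p$. In a
fundamental cube, the position at time $t$ is $\theta+tb-k$ with
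$k\in\Z^p$. The flow is not definable, but this expression is definable
jointly in $(\theta,b,t,k)$. Up to time $T$ only $O(T^{p+1})$ integer
pairs $(t,k)$ occur. So the itinerary of a point is decided by
$O(T^{p+1})$ sets from one definable family, and these cut the phase
space into polynomially many classes.

In general the angle is replaced by a primitive of the coframe dual to
the $X_i$. We take two ideas from \cite{CJ}: controlling this primitive
by the integration theorem of Cluckers and Miller, and regarding the
winding label as a real parameter. Our fibers need not be tori, so a
label does not determine a point. We therefore cut phase space into
finitely many boxes, between which the flow acts by translations, and
follow the boxes step by step. Counting itineraries through translated
discontinuities is familiar from polygon exchanges and piecewise
isometries; compare \cite{GH,Buzzi}. The resulting bound is uniform, so
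it passes to the singular set by continuity.

\subsection{Nested shears and the lower bound}
The shear $\theta_j\mapsto\theta_j+R\sin\theta_{j-1}$ can be performed
at unit speed in time $R$. A chain of $m-1$ such shears on $\T^m$ takes
time $O(R)$ and magnifies an error in the first angle by $R^{m-1}$.
Undoing the chain keeps the system integrable. Doing this once for each
angle separates about $R^{m(m-1)}$ orbits. As in the method of Anosov
and Katok \cite{AK}, the flow is a trivial one seen through a large
conjugacy. The work in Section~\ref{sec:sharp} is to keep it analytic at
$R=\infty$.

\section{O-minimal tools}\label{sec:tools}

\subsection{Cells}
We use cylindrical $C^2$ cell decomposition \cite{vdD}. The structure
$\Rexp$ is o-minimal, and there the cells and the given functions on
them can be taken analytic \cite{vdDM}. The fibers of a cell over its
initial coordinates are cells, and so are connected. A cell of
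dimension $q+p$ lying over an open cell $B\subset\R^q$ is definably
$C^2$ diffeomorphic, over $B$, to $B\times(0,1)^p$. To decompose a
subset of $N_0$ \emph{over $f$} means to decompose its image under
$x\mapsto(f(x),x)$.

The following consequences hold in every o-minimal expansion of a real
closed field. A definable set with empty interior in a manifold is
nowhere dense. The members of a definable family have boundedly many
definably connected components. A locally constant definable map has
finite image. A definable map with discrete fibers is injective on each
piece of a finite definable partition; to see this, order its uniformly
finite fibers lexicographically.

\subsection{Integrals, arrangements and primitives}
\begin{theorem}[{\cite{CLR}, \cite[Theorem 1.3]{CM}}]\label{thm:CM}
If $a(x,t)$ is globally subanalytic and integrable in $t\in[0,1]$ for
every $x$, then $\int_0^1a(x,t)\,dt$ is definable in $\Rexp$.
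\end{theorem}

\begin{theorem}[{\cite{Basu}, \cite[Theorem 6.1]{ADHMS}}]\label{thm:VC}
In an o-minimal expansion of a real closed field, fix a definable set
$V$ of dimension at most $d$ and finitely many definable families of
subsets of $V$. There is $C$ such that any $\nu\geq1$ members of these
families cut $V$ into at most $C\nu^d$ classes. Here two points are in
the same class if they belong to the same members.
\end{theorem}

The cited statements concern subsets of affine $d$-space. Each cell of
$V$ is in definable bijection with such a subset. The next result is
needed only for Theorem~\ref{thm:omin}.

\begin{theorem}[\cite{FS}]\label{thm:FS}
Let $\cR$ be an o-minimal expansion of the real field. Fix $l$ definable
families of closed $C^1$ one-forms on $(0,1)^p$. For $\nu\in\mathbb N$
and $i\leq l$, let $u^i_\nu$ be a primitive of some member of the $i$th
family. Then every ultraproduct of the structures
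$(\cR,u^1_\nu,\ldots,u^l_\nu)$ is o-minimal.
\end{theorem}

This is a special case of Fornasiero and Servi's theorem that the
Pfaffian closure of an o-minimal structure, relative to a definably
complete Baire expansion, is o-minimal. Indeed, the ultraproduct is such
an expansion of an ultrapower of $\cR$, and the graph of a primitive of
$\beta$ is a Rolle leaf of $dy-\beta$.

\subsection{Meromorphic data}
\begin{lemma}\label{lem:mero}
Suppose that $f$ and $X_2,\ldots,X_p$ are meromorphic on $N$, that is,
locally quotients of analytic objects by analytic functions. If (A1)
holds and $f$ is a submersion on some dense open set, then $X$ is
subanalytically integrable.
\end{lemma}
\begin{proof}
Let $N_0$ be the set of points near which the data extend analytically,
with $f$ submersive and the $X_i$ independent. A quotient $u/v$ extends
analytically exactly off the zero set of the coherent ideal $(v:u)$.
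There its graph is the closure of its graph over $\{v\neq0\}$. This
gives (A2), and (A1) holds on $N_0$ by continuity. The identities
$f\circ\varphi_t=f$ and $\varphi_t^*X_i=X_i$ hold for small $t$ near
generic points. After denominators are cleared, the identity principle
extends them to small $t$ near every point. Hence $N_0$ is invariant.
\end{proof}

\section{Proof of the polynomial complexity theorem}\label{sec:proof}
Choose a relatively compact open subanalytic set $\Omega\supset K$.
Multiplying $X$ by a constant, we may assume that the flow is defined on
$[0,1]\times\overline\Omega$. It is analytic near this compact set, so
its restriction is globally subanalytic. Put $g=\varphi_1$.

A \emph{leaf} is a connected component of a fiber of $f$. On each leaf
$L$ define an $\R^p$-valued one-form by $\alpha(X_i)=e_i$. It is closed
because the fields commute. Let $\Lambda_L\subset\R^p$ be the group of
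its integrals over loops in $L$. In a complete system, $L$ is an orbit
of a locally free $\R^p$-action with stabilizer $\Lambda_L$. In that
case $\Lambda_L$ is discrete and has rank at most $p$.

\subsection{Boxes and flow-time coordinates}
\begin{lemma}\label{lem:boxes}
Let $X$ be $\cR$-integrable. There are a dense open definable subset
$U$ of $\Omega$, contained in $N_0$, and a map $A:U\to\R^p$ with
$dA=\alpha$ along the leaves. The function
\begin{equation}\label{eq:w}
 w(x,\sigma)=A(\varphi_\sigma x)-A(x)-\sigma e_1
 \qquad(x,\varphi_\sigma x\in U,\ 0\leq\sigma\leq1)
\end{equation}
is locally constant on each set where $f(x)$ is fixed. If $\cR=\Ran$,
then $A$ is definable in $\Rexp$.
\end{lemma}
\begin{proof}
Decompose $\Omega\cap N_0$ over $f$, and let $U$ be the union of the
cells of dimension $d$. Since $f$ is open, each of them is the image of
a definable $C^2$ chart $\tau:B\times(0,1)^p\to N_0$ with
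$f(\tau(b,u))=b$. The forms $\beta_b=\tau(b,\cdot)^*\alpha$ are a
definable family of closed $C^1$ forms on the cube. With $u_0$ its
center, set
\[
 A(\tau(b,u))=\int_0^1\beta_b|_{u_0+t(u-u_0)}(u-u_0)\,dt.
\]
This is a primitive. Its integrand is continuous in $t$, so
Theorem~\ref{thm:CM} gives the last assertion. As $N_0$ is invariant,
$\varphi_\sigma$ preserves $f$ and every $X_i$. Together with
$dA(X_i)=e_i$, this gives $X_iw=0$ and $\partial_\sigma w=0$.
\end{proof}

\subsection{The flow is a piecewise translation}
In the rest of this section $\cR=\Ran$, and definable refers to $\Rexp$
unless another structure is specified.

\begin{proposition}\label{prop:translation}
There are disjoint open definable sets $V_1,\ldots,V_l\subset U$ whose
union $V$ is dense in $\Omega$, an integer
$r\leq\sup_L\operatorname{rank}\Lambda_L$, and definable maps
$A:V\to\R^p$ and $P:V\to\R^{p\times r}$ with the following properties.
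\begin{enumerate}[label=(\roman*)]
\item The map $\Psi=(f,A)$ is injective on every $V_i$.
\item On $D=\{(x,\sigma)\in V\times[0,1]:\varphi_\sigma x\in V\}$ there
is a definable map $k$, with values in a finite subset of $\Z^r$, such
that $y=\varphi_\sigma x$ satisfies
\begin{equation}\label{eq:translation}
 f(y)=f(x),\qquad P(y)=P(x),\qquad
 A(y)=A(x)+\sigma e_1+P(x)k(x,\sigma).
\end{equation}
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Choose the boxes.}
Start with $A$ from Lemma~\ref{lem:boxes}. It is a local diffeomorphism
on each leaf, so $\Psi$ has discrete fibers. Decompose $U$ over $f$ into
cells on which $\Psi$ is injective, and call the $d$-dimensional ones
$V_i$.

\emph{List the increments.}
Decompose $D$, in the coordinates $(f(x),x,\sigma)$, into cells $D_j$ on
each of which the boxes containing $x$ and $\varphi_\sigma x$ are fixed.
The fibers of $D_j$ over $\R^q$ are connected. By
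Lemma~\ref{lem:boxes}, we have $w(x,\sigma)=v_j(f(x))$ on $D_j$ for a
definable function $v_j$.

Decompose $\R^q$ compatibly with the projections of all $V_i$ and $D_j$,
so that the $v_j$ are analytic on cells. Discard everything lying over
cells that are not open, and cut the $V_i$ and $D_j$ along the open
ones. The union $V$ remains dense because $f$ is open. Now each $V_i$
and each $D_j$ projects onto one open cell, with connected fibers.

\emph{Turn the increments into periods.}
Form a finite graph with vertices $V_i$. Each $D_j$ is an edge from the
box of $x$ to the box of $\varphi_\sigma x$. A connected component
$\Gamma$ of this graph lies over a single open cell $B$. For $b\in B$,
the fibers over $b$ of all its vertices lie in one leaf $L_b$, because
they are connected and are joined by orbit segments in $N_0$.

Adding a function $c_i\circ f$ to $A$ on $V_i$ preserves (i). On an edge
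from $V_i$ to $V_{i'}$ it replaces $v_j$ by $v_j+c_{i'}-c_i$. Choose the
$c_i$ to be integer combinations of the $v_j$ so that the new increments
vanish on a spanning tree of $\Gamma$.

Any remaining edge $D_j$ closes a cycle with this tree. Realize the
cycle by a loop in $L_b$, using orbit segments for the edges and paths
in the fibers of the $V_i$ to join them. Along a joining path,
$\int\alpha$ is the change of $A$. Along the segment for an edge
$D_{j'}$, it is the change of $A$ minus $v_{j'}(b)$, by \eqref{eq:w}.
The integral over the loop is therefore $-v_j(b)$. Thus
$v_j(b)\in\Lambda_{L_b}$ for every edge of $\Gamma$.

\emph{Bound the rank.}
The functions $v_j$ belonging to $\Gamma$ generate a free abelian group
$G_\Gamma$ of finite rank. Its nonzero elements are countably many
nonzero analytic maps on the connected set $B$, so there is a point $b$
at which none of them vanishes. Evaluation at $b$ embeds $G_\Gamma$ in
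$\Lambda_{L_b}$. Let $r$ be the largest rank of the groups $G_\Gamma$.
For $x$ in a vertex of $\Gamma$, let the columns of $P(x)$ be a basis of
$G_\Gamma$ evaluated at $f(x)$, padded with zeros. On $D_j$, let $k$ be
the coordinate vector of $v_j$ in that basis.
\end{proof}

\subsection{Count the itineraries}
We state the counting step over any real closed field, for later use.

\begin{lemma}\label{lem:itinerary}
Work in an o-minimal expansion of a real closed field. Let
$V\subset[-c,c]^{d'}$ be definable of dimension at most $d$, with $c$ an
integer, and let $g:V'\to V$ be definable, with $V'\subset V$. Suppose
that
\[
 \Psi(gx)=\Psi(x)+u+P(x)k(x),\qquad P(gx)=P(x)\qquad(x\in V').
\]
Here $\Psi$ is a definable vector-valued map, injective on each piece of
a finite definable partition $(V_i)$ of $V$; $u$ is a constant vector;
$P$ is a definable matrix function; and $k$ is a definable map to a
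finite subset of $\Z^r$.

Then there is $C$ with the following property. For every integer
$T\geq0$ and rational $0<\eps\leq1$, the domain of $g^T$ splits into at
most $C((1+T)^{r+1}/\eps)^d$ classes, and two points in one class
satisfy $|g^tx-g^tx'|\leq\eps$ for $t=0,\ldots,T$.
\end{lemma}
\begin{proof}
The partial maps
\begin{equation}\label{eq:Y}
 Y_i(x,t,\kappa)=(\Psi|_{V_i})^{-1}\bigl(\Psi(x)+tu+P(x)\kappa\bigr)
\end{equation}
are definable when $t$ and $\kappa$ range over the field. Say that $x$
has \emph{state} $(i,\kappa)$ at time $t$ if $g^tx\in V_i$ and
$\kappa=\sum_{s<t}k(g^sx)$. In that case $g^tx=Y_i(x,t,\kappa)$ and
$\|\kappa\|_\infty\leq C_0t$, where $C_0=\max\|k\|_\infty$.

Partition $V'$ into finitely many definable sets $E_j$ on which $k(x)$
and the piece containing $gx$ are constant. Consider the sets $V_i$
together with all the sets
\begin{equation}\label{eq:tests}
 \{x:Y_i(x,t,\kappa)\in E_j\},\qquad
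 \{x:Y_i(x,t,\kappa)_\mu\geq\lambda\}.
\end{equation}
Here $t\in\{0,\ldots,T\}$, $\kappa\in\Z^r$ with
$\|\kappa\|_\infty\leq C_0T$, $\mu$ is a coordinate index, and
$\lambda\in(\eps/d')\Z\cap[-c,c]$. Membership includes the requirement
that $Y_i$ be defined. These are $O((1+T)^{r+1}/\eps)$ members of
finitely many fixed definable families. Theorem~\ref{thm:VC} bounds the
number of classes as required.

Let $x,x'$ lie in one class and in the domain of $g^T$. They have the
same state at time $0$. If they share a state at a time $t<T$, the first
family in \eqref{eq:tests} puts $g^tx$ and $g^tx'$ in the same $E_j$, so
they share a state at time $t+1$. Thus their states agree up to time
$T$. The second family then shows that corresponding coordinates of
$g^tx$ and $g^tx'$ differ by at most $\eps/d'$.
\end{proof}

\subsection{Pass to the singular set}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
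The maps $\varphi_\sigma|_K$, $0\leq\sigma\leq1$, have a common
Lipschitz constant $C_1\geq1$. Take finitely many $\eps$-separated orbit
segments $[0,T]\to K$. Any two are more than $\eps/C_1$ apart at some
integer time $t\leq T$.

The set $V$ is open and dense in $\Omega$, and $g$ is a diffeomorphism
onto its image. We can therefore move the initial points so that all
their iterates up to time $T$ lie in $V$, while keeping these strict
inequalities. By Proposition~\ref{prop:translation} with $\sigma=1$,
Lemma~\ref{lem:itinerary} applies with $u=(0,e_1)$ and with $P$ preceded
by $q$ zero rows. Use it with a rational precision between $\eps/2C_1$
and $\eps/C_1$. The moved points lie in distinct classes, which proves
\eqref{eq:main}. In the complete case $r\leq p$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ham}]
In (i) take $N=S$, $X_i=X_{F_i}|_S$ and $f=(F_2,\ldots,F_n)|_S$, where
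$F_1$ is the energy. The type is $(n,n-1)$. In (ii), let $H=e$ on $K$,
and choose a small relatively compact open neighborhood $O$ of $K$ whose
boundary misses $H^{-1}(e)$. For small $\delta$, the levels of $H$ in
$N=O\cap\{|H-e|<\delta\}$ are compact. The type is $(n,n)$. In both
cases the commuting flows are complete and preserve the regular set,
which we take as $N_0$.
\end{proof}

\section{From polynomial complexity to o-minimal integrals}\label{sec:omin}
For a general $\cR$ we do not control the dependence of $A$ on the
fiber. Topological entropy, however, can be tested on one orbit closure
at a time, and an orbit is shadowed by a single nonstandard fiber.

\begin{proof}[Proof of Theorem~\ref{thm:omin}]
Every ergodic measure of $g|_K$ is carried by the closure of a forward
orbit. By the variational principle, it suffices to show that the
closure of $\{g^jx:j\geq0\}$ has zero entropy for each $x\in K$.

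Take $U$ and $A$ from Lemma~\ref{lem:boxes}. Choose $x_\nu\to x$ with
$g^jx_\nu\in U$ for $0\leq j\leq\nu$. Let $A_\nu$ be the restriction of
$A$ to $U_\nu=U\cap f^{-1}(f(x_\nu))$. In the charts $\tau$, its
components are primitives of members of finitely many $\cR$-definable
families of closed forms. By Theorem~\ref{thm:FS}, a nonprincipal
ultraproduct of the structures $(\cR,A_\nu)$ is o-minimal. Let $V$,
$\Psi$ and $x^*$ be the ultraproducts of $U_\nu$, $A_\nu$ and $x_\nu$.

By \L o\'s's theorem, $\Psi$ is locally injective and $\Psi\circ g-\Psi$
is locally constant on $V\cap g^{-1}V$. Hence $\Psi$ is injective on the
pieces of a finite definable partition, and $\Psi\circ g-\Psi$ takes
finitely many values. Let $P$ be the constant matrix with these values
as columns. Lemma~\ref{lem:itinerary} applies with $u=0$ and with $k$
taking standard basis vectors as values.

For every $j\in\mathbb N$, the point $g^jx^*$ belongs to $V$ and has
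standard part $g^jx$. So for fixed $\eps$, the orbit of $x$ splits into
polynomially many classes, in each of which points stay $\eps$-close for
$T$ iterations. The closures of these classes have the same property
and cover the orbit closure. Its entropy is therefore zero.
\end{proof}

\section{Proof of the sharpness theorem}\label{sec:sharp}
For part (i), put $m=n-2\geq2$ and $\T=\R/2\pi\Z$. Constants may depend
on $m$.

\subsection{An analytic clock}
We use switches indexed by $\Z/m$ and one further switch, indexed by
$\infty$. Each is off ($0$), on ($1$), or moving ($*$). Start with all
of them off. For each $i\in\Z/m$ in turn, turn on $i+1,\ldots,i+m-1$ one
at a time in this order, and then turn them off in reverse order. Next
turn on $\infty$, repeat the whole procedure, and turn $\infty$ off.
Record the setting during each move and between consecutive moves. The
result is a cyclic list with these properties:
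\begin{enumerate}[label=(S\arabic*)]
\item no switch is $0$ in one setting and $1$ in an adjacent setting;
\item in each setting some $j\in\Z/m$ is $0$;
\item if $j\in\Z/m$ is $*$, then $j+1$ is $0$; if $\infty$ is $*$, then
all other switches are $0$;
\item for each $i\in\Z/m$ and $e\in\{0,1\}$ there is a \emph{reading}
$(i,e)$, in which $i$ is $0$, $\infty$ is $e$, and all other switches
are $1$.
\end{enumerate}

Assign to the settings, in cyclic order, equal circles in $\R^2$
centered at the vertices of a regular polygon. Choose the radius $\rho$
so that adjacent circles cross transversally and the other discs are
disjoint. With $c_\nu$ the centers, put
\[
 \ell_\nu(y)=|y-c_\nu|^2-\rho^2,\qquad h=\prod_\nu\ell_\nu,\qquad
 Y=(\partial_2h,-\partial_1h),\qquad Z=hY.
\]
For small $\eta>0$, the level $h=\eta$ has a closed component
$\gamma_\eta$ following the outer boundary of the union of the discs.
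The corners of this boundary are nondegenerate saddles of $h$. So the
$Y$-period of $\gamma_\eta$ is $O(\log(1/\eta))$, and its $Z$-period is
\begin{equation}\label{eq:period}
 T_\eta=O\bigl(\eta^{-1}\log(1/\eta)\bigr).
\end{equation}

Let $\Phi_{j,e}$ be the product of the $\ell_\nu$ over the settings in
which switch $j$ equals $e\in\{0,1\}$. Define
\[
 \chi_j=\frac{\Phi_{j,0}^{2m}}{\Phi_{j,0}^{2m}+\Phi_{j,1}^{2m}},\qquad
 a_j=\frac{\chi_j}{h},\qquad \dot a_j=Za_j=Y\chi_j.
\]
By (S1), $\chi_j$ and $\dot a_j$ are analytic on $\R^2$. If switch $j$
equals $e\in\{0,1\}$ in setting $\nu$, then $\ell_\nu^{2m}$ divides
$\chi_j-e$. It also divides $\dot a_j$, since $\ell_\nu$ divides
$Y\ell_\nu$. The circles cross transversally, so (S2) and (S3) give
\begin{equation}\label{eq:divide}
 h^{2m}\ \text{ divides }\quad \prod_{i\in\Z/m}\chi_i,\qquad
 \dot a_j\chi_{j+1},\qquad \dot a_\infty\chi_j\qquad(j\in\Z/m).
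\end{equation}

\subsection{The Hamiltonian and its integrals}
For $h(y)\neq0$ and $\theta\in\T^m$, set
\[
 z_j=\theta_j-a_j(y)\sin\theta_{j-1}\quad(j\in\Z/m),\qquad
 \Delta=\det\frac{\partial z}{\partial\theta}
       =1-\prod_{j\in\Z/m}a_j\cos\theta_{j-1}.
\]
By \eqref{eq:divide}, $\Delta$ is analytic across $h=0$ and equals $1$
there. Choose $h_0>0$ so that on $\Sigma=\{|h|<h_0\}$ we have
$1/2<\Delta<2$, and $dh\neq0$ wherever $h\neq0$. For $y\in\Sigma$ with
$h(y)\neq0$, the map $\theta\mapsto z$ is a local diffeomorphism of
$\T^m$ homotopic to the identity, hence a diffeomorphism.

The phase space is $T^*\Sigma\times T^*\T^m$, with coordinates
$(y,\xi,\theta,I)$. For $h\neq0$, define $J$ by
$I_j=J_j-a_{j+1}J_{j+1}\cos\theta_j$. Solving this cyclic system gives
\begin{equation}\label{eq:J}
 \Delta J_j=\sum_{s=0}^{m-1}
   \Bigl(\prod_{i=1}^{s}a_{j+i}\cos\theta_{j+i-1}\Bigr)I_{j+s}.
\end{equation}
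Thus $h^{m-1}J_j$ is analytic. Every singular term in \eqref{eq:J}
contains the factor $\chi_{j+1}$. By \eqref{eq:divide}, both
$\dot a_jJ_j$ and $\dot a_\infty|J|^2$ are analytic, and so is
\[
 H=\langle\xi,Z\rangle+\sum_{j\in\Z/m}\dot a_jJ_j\sin\theta_{j-1}
   +\tfrac12\dot a_\infty|J|^2.
\]

On $\{h\neq0\}$, put
\begin{equation}\label{eq:canonical}
 w=z-a_\infty J,\qquad
 \zeta=\xi+\sum_{j\in\Z/m}J_j\sin\theta_{j-1}\,da_j
        +\tfrac12|J|^2\,da_\infty.
\end{equation}
The definition of $J$ says that
$J\,dz=I\,d\theta-\sum_jJ_j\sin\theta_{j-1}\,da_j$. Hence
\[
 \zeta\,dy+J\,dw=\xi\,dy+I\,d\theta-d\bigl(\tfrac12a_\infty|J|^2\bigr).
\]
So $(y,\zeta,w,J)$ are global canonical coordinates on $\{h\neq0\}$, and
in them $H=\langle\zeta,Z(y)\rangle$. It follows that the $n$ analytic
functions $H,h,h^{m-1}J_j$ commute and are independent on
$N_0=\{h\neq0\}$. Their flows are complete on $N_0$: the flow of $H$
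lifts that of $Z$, whose orbits are closed, and the other flows
translate $\zeta$ and $w$.

Fix a small $\eta_0<h_0$. Let $K$ be the closure of the invariant set
\[
 \{y\in\gamma_\eta,\ \zeta=0,\ \|J\|_\infty\leq\eta^2
   \ \text{ for some }0<\eta\leq\eta_0\}.
\]
On this set $a_j=O(\eta^{-1})$ and $da_j=O(\eta^{-2})$, so $I$ and $\xi$
are bounded. Hence $K$ is compact and invariant.

\subsection{Count the separated orbits}
\begin{proof}[Proof of Theorem~\ref{thm:sharp}(i)]
Fix a small $\eta$ and a starting point on $\gamma_\eta$. The orbits
with $\zeta=0$ above it are parametrized by the constants
\[
 (w,J)\in\Pi=\T^m\times[-\eta^2,\eta^2]^m.
\]
For each reading $(i,e)$, choose a time in $[0,T_\eta]$ at which $y$ is
near the middle of the outer arc of the corresponding circle. At that
time $\ell_\nu=O(\eta)$ for this circle, and so
\begin{equation}\label{eq:reading}
 a_i=O(\eta^{2m-1}),\qquad a_\infty=e/\eta+O(\eta^{2m-1}),\qquad
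 a_j\geq1/(2\eta)\quad(j\neq i,\infty).
\end{equation}

\emph{Discard a small set of parameters.}
Call $(w,J)$ good if $|\cos\theta_j|\geq2c$ for every $j$ at each of
these $2m$ times. For fixed $y$ and $J$, the Jacobian of
$\theta\mapsto w$ is $\Delta<2$. So for a small $c>0$, independent of
$\eta$, at least half of $\Pi$ is good.

\emph{Estimate a dynamical ball.}
Let $(w,J)$ be good. Suppose that the angles $\theta'$ of another orbit
$(w',J')$ stay within $c$ of $\theta$ throughout $[0,T_\eta]$. Let
$\vartheta_j(t)\in[-c,c]$ be the continuous lift of
$\theta_j'-\theta_j$. The real number
\begin{equation}\label{eq:omega}
 \omega_j=\vartheta_j-a_j(\sin\theta'_{j-1}-\sin\theta_{j-1})
          -a_\infty(J_j'-J_j)
\end{equation}
depends continuously on time and is congruent to $w_j'-w_j$. It is
therefore constant. Put $\delta^e=\omega+e(J'-J)/\eta$.

At the reading $(i,e)$, goodness gives
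$|\sin\theta_j'-\sin\theta_j|\geq c|\vartheta_j|$ for every $j$.
Equations \eqref{eq:reading} and \eqref{eq:omega} now yield
\[
 |\delta^e_i|\leq|\vartheta_i|+C\eta^{2m-1},\qquad
 |\vartheta_{j-1}|\leq
 C\eta\bigl(|\vartheta_j|+\|\delta^e\|_\infty+\eta^{2m-1}\bigr)
 \quad(j\neq i).
\]
Start from $|\vartheta_{i-1}|\leq c$, and apply the second inequality
for $j=i-1,i-2,\ldots,i-(m-1)$. The last step bounds $\vartheta_i$, and
we obtain
\[
 |\delta_i^e|\leq C\eta^{m-1}+C\eta\|\delta^e\|_\infty.
\]
This holds for every $i$. For small $\eta$ we conclude that
$\|\delta^e\|_\infty\leq C\eta^{m-1}$ for $e=0,1$. Thus
\[
 \|\omega\|_\infty\leq C\eta^{m-1},\qquad \|J'-J\|_\infty\leq C\eta^m,
\]
and the parameters $(w',J')$ under consideration have measure at most
$C\eta^{m(m-1)+m^2}$.

\emph{Compare measures.}
Choose $\eps>0$ so that $\eps$-close points of $K$ have $c$-close
angles. A maximal $\eps$-separated set of good orbits has dynamical
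balls covering the good set, whose measure is comparable to $\eta^{2m}$.
Therefore
\[
 s_K(T_\eta,\eps)\geq C^{-1}\eta^{-(2m^2-3m)}.
\]
By \eqref{eq:period}, $\hpol(K)\geq m(2m-3)=(n-2)(2n-7)$. The upper
bound for complete systems is Theorem~\ref{thm:main} with $p=n$ and
$d=2n$.
\end{proof}

\subsection{Incomplete flows in a fixed dimension}
If most orbits are allowed to escape, the same two coordinates can be
sheared repeatedly.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(ii)]
\emph{One block.}
In the $(s,\sigma)$-plane, now put
\[
 h=\sigma(1-s^2),\qquad W=\{\sigma\leq1,\ |h|<1/2\},\qquad
 Z=h\,\partial_s+2s\sigma^2\partial_\sigma.
\]
Then $Zh=0$. The boundary of $W$ consists of two arcs
$\partial_\pm=\{\sigma=1,\ s=\pm\sqrt{1-h}\}$, each parametrized by $h$.
The field $Z$ enters transversally through $\partial_-$ and exits
transversally through $\partial_+$. The meromorphic function
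$a=(s+\sqrt{1-h})/h$ satisfies $Za=1$. It equals $0$ on $\partial_-$ and
$R=2\sqrt{1-h}/h$ on $\partial_+$. For $h>0$, the orbit entering through
$\partial_-$ reaches $\partial_+$ at time $R$.

\emph{Glue the blocks.}
Regard $Q=(-1,1)$ also as an arc of $\R/4\Z$. Take $2l$ copies of
$W\times Q\times\R/4\Z$, with last coordinates $(x,\theta)$, and delete
the boundary points with $\theta\notin Q$. On copy $j$ put
$X=Z+\epsilon_jx\,\partial_\theta$, where $\epsilon_j=1$ for $j\leq l$
and $\epsilon_j=-1$ for $j>l$. Glue the exit of copy $j$ to the entrance
of copy $j+1$, cyclically, by
$(h,x,\theta)\mapsto(h,\tau_j(x,\theta))$. Here $\tau_l$ and $\tau_{2l}$
are the identity, and every other $\tau_j$ exchanges the two
coordinates. Flow-box charts along the seams make the result an analytic
$4$-manifold $N$ on which $X$ and $h$ are analytic.

\emph{Verify integrability.}
Let $E(t)$ be the linear map $(x,\theta)\mapsto(x,\theta+tx)$. Define
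$G_1=\mathrm{id}$ and $G_{j+1}=\tau_jE(\epsilon_jR)G_j$. The second half
of the blocks undoes the first, so $G_{2l+1}=\mathrm{id}$. On copy $j$,
let $X_2,X_3$ be the columns of $h^{2l}E(\epsilon_ja)G_j$, read as
vector fields in the $(x,\theta)$-directions. They are analytic and
commute with each other. They commute with $X$ because $Za=1$. They
agree on the seams, so they are analytic in the flow-box charts as well.
The fields $X,X_2,X_3$ preserve $h$ and are independent where $h\neq0$.

\emph{Find many separated orbits.}
Let $K$ be the closure of the union of the periodic orbits with
$0<h\leq1/4$ that cross every seam in $[-1/2,1/2]^2$. In each block they
satisfy $|s|\leq1$, $0\leq\sigma\leq1$ and $|x|\leq1/2$. Transversality
keeps them away from the deleted boundary points. Hence $K$ is compact
and invariant.

Fix a small $h>0$. For $k\in\Z^l$ with $\|k\|_\infty\leq R/16$, the
diagonally dominant system
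\[
 x_{j-1}+Rx_j-x_{j+1}=4k_j\quad(1\leq j\leq l),\qquad x_0=x_{l+1}=0,
\]
has a solution with $\max|x_j|\leq4\|k\|_\infty/(R-2)\leq1/2$. The orbit
entering the first block at $(x_1,x_0)$ enters block $j\leq l$ at
$(x_j,x_{j-1})$. It then retraces these values in the second half, so it
is a periodic orbit in $K$.

If $k_j\neq k'_j$, the lifted difference of the two angles in block $j$
starts with absolute value at most $1$ and ends with absolute value at
least $3$. At some time the angles are therefore antipodal. By
compactness, the two points are then more than a fixed $\eps$ apart.
Thus $s_K(lR,\eps)\geq(R/16)^l$, and letting $h\to0$ gives
$\hpol(K)\geq l$.

Finally, on $T^*N$ the functions $H=\langle\xi,X\rangle$,
$\langle\xi,X_2\rangle$, $\langle\xi,X_3\rangle$ and $h$ are analytic
Liouville integrals. The zero section is invariant and carries the flow
of $X$.
\end{proof}

\section{A further consequence: counting geodesics}\label{sec:count}
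\begin{proof}[Proof of Theorem~\ref{thm:count}]
Apply Proposition~\ref{prop:translation} with $\Omega=N=S$, and define
$Y_i$ by \eqref{eq:Y} as in the proof of Theorem~\ref{thm:main}. Fix
$T$. Iterate \eqref{eq:translation} through integer steps and one
fractional step. For a dense set of $(x,t)\in S\times(0,T+1)$ we get
\begin{equation}\label{eq:branch}
 \varphi_t(x)=Y_i(x,t,\kappa)\quad\text{for some $i$ and some }
 \kappa\in\Z^r,\ \|\kappa\|_\infty\leq C_0(1+T),
\end{equation}
where $C_0$ is independent of $T$. The flow is definable on this bounded
time interval. So for each of the finitely many pairs $(i,\kappa)$, the
set where \eqref{eq:branch} holds is definable. The union $O$ of the
interiors of these sets is dense.

Let $\pi:S\to M$ be the projection. Segments with nonconjugate endpoints
correspond to the points where
$\mathcal E(x,t)=(\pi x,\pi\varphi_tx)$ is a local diffeomorphism. Take
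finitely many such points in $\mathcal E^{-1}(y,y')$, all with
$0<t\leq T$. They persist when $(y,y')$ is moved slightly, so we may
assume that they all lie in $O$. Each is then an isolated point of one
of the sets
\[
 \{(x,t):\pi x=y,\ \pi Y_i(x,t,\kappa)=y'\}.
\]
These sets belong to finitely many definable families with real
parameters $(y,y',\kappa)$, independent of $T$. They therefore have
boundedly many isolated points. Only $O((1+T)^r)$ pairs $(i,\kappa)$
occur, which proves the bound.
\end{proof}

The exponent $p$ is attained by the product of a flat torus $\T^{p-1}$
with a round sphere. The deduction of rational ellipticity in
\cite[\S6]{CJ} needs only a polynomial bound at one pair of points that
are nonconjugate along every connecting geodesic. It therefore applies
to every simply connected $M$ as in Theorem~\ref{thm:count}, for
instance when the integrals are rational in the momenta with analytic
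coefficients.

\end{document}
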